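\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tc}{T^{\mathrm{c}}_{kk}}

\title{Local Focusing from Subregion/Subregion Duality:\\ the Classical and the Quantum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consistency of subregion/subregion duality is known to impose smeared energy and entropy conditions on spacetimes near the AdS vacuum. We show that in four or more bulk dimensions the smearing can be removed. The reason is that the extremal surfaces of boundary regions cut from a light cone can approximate an arbitrary cut of a Poincar\'e horizon almost everywhere. Working to first order about the vacuum, and assuming no gravitational field equation, we find that nesting of the entanglement wedges of these regions is equivalent to the pointwise null curvature condition, as is strong subadditivity of their entropies. With free quantum scalar fields in the bulk, nesting is equivalent to quantum focusing on all cuts of all Poincar\'e horizons, and causal wedge inclusion is equivalent to the generalized second law on all such cuts. Both reduce to explicit inequalities between the Ricci tensor and the connected part of the stress tensor. The restriction on the dimension is necessary: in three dimensions nesting does not imply the null curvature condition.
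\end{abstract}

\section{Introduction}
\label{sec:intro}

Must a spacetime that emerges from a quantum field theory focus light at every point, or only on average? The standard proofs that holographic entanglement respects boundary locality assume focusing at every point. The conditions that have been derived in the opposite direction are averaged ones. Our purpose is to close this gap for spacetimes near the vacuum.

We first recall the setting. The entropy of a boundary region~$R$ is the generalized entropy
\be
S_\mathrm{gen} = \frac{\mathrm{Area}}{4G_N} + S_\mathrm{out}
\ee
of a bulk surface~$X_R$ at which~$S_\mathrm{gen}$ is stationary~\cite{RyuTak06,HubRan07,FauLew13,EngWal14}. We call~$X_R$ the HRT surface whether or not the matter entropy~$S_\mathrm{out}$ is included. Subregion/subregion duality identifies~$R$ with its entanglement wedge, the bulk domain of dependence between~$X_R$ and~$R$~\cite{DonHar16}. Two consistency conditions follow. \textit{Entanglement wedge nesting} (EWN) says that a smaller region has a smaller wedge. \textit{Causal wedge inclusion} (CWI) says that the entanglement wedge contains the causal wedge, so that~$X_R$ is nowhere timelike to the domain of dependence~$D[R]$. Classically both follow from the null curvature condition (NCC),~$R_{kk} \equiv R_{ab}k^ak^b \geq 0$ for all null~$k^a$, as does strong subadditivity (SSA)~\cite{Wal12}. With quantum corrections, EWN follows from the quantum focusing conjecture (QFC)~\cite{BouFis15,AkeKoe16}, and CWI follows from the generalized second law (GSL)~\cite{EngWal14}.

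Engelhardt and Fischetti~\cite{EngFis19} obtained partial converses from the equation that governs perturbations of extremal surfaces. For a linear perturbation of AdS, they showed that EWN requires
\be
\label{eq:smeared}
\int_{X_R} \delta R_{kk} \geq 0 \quad \mbox{for every ball } R.
\ee
They also derived a QFC and a GSL, each smeared over the same surfaces. Other converse results are likewise integrated. In three bulk dimensions, SSA near the vacuum amounts to an average of the NCC along spacelike geodesics~\cite{LasRab14,BhaHub14}. The boundary quantum null energy condition yields an integrated bulk condition that is weaker than the NCC~\cite{KhaKun18}.

We will show that in four or more bulk dimensions, EWN and CWI imply the \textit{unsmeared} conditions. To do so we replace balls by regions whose edge is an arbitrary smooth cut of a boundary light cone. In the vacuum their HRT surfaces lie on a Poincar\'e horizon~\cite{NeuSar18,CasTes18}, so they saturate EWN and CWI and are sensitive to arbitrarily small perturbations. In Section~\ref{sec:classical} we compute how these surfaces leave the horizon when the metric is perturbed, and we prove that they can approximate any cut of it. In Section~\ref{sec:quantum} we include quantum fields and control the nonlocal term that their entropy contributes. We then apply these tools to CWI in Section~\ref{sec:causal} and to EWN and SSA in Section~\ref{sec:EWN}.

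Several ingredients come from earlier work. The saturation of SSA on light cones is the Markov property of~\cite{CasTes17}. Perturbations away from it have been used to test holographic entropy inequalities~\cite{GriHea26}. Conditional mutual informations of null-deformed regions are computed in~\cite{BaoFer26,Enn26}, and~\cite{Enn26} exhibits a particular metric that violates both the NCC and SSA; we find that \textit{every} first-order violation of the NCC is detected in this way. Our approximation argument is a version of the Runge theorem of Lax and Malgrange~\cite{Lax56,Mal56}. That theorem is used in inverse problems to concentrate the weight in an integral~\cite{Geb08}, whereas here the weight stays fixed and the surface moves. The quantum argument rests on null quantization~\cite{Wal11,BouFis15b} and on Wall's variational formula for the derivative of relative entropy~\cite{Wal17,CeyFau18,Fau26}. If the Einstein equation is assumed, the GSL and QFC on perturbed Killing horizons are already known~\cite{Wal11,BouFis15b,ChaFla26}. What is new here is that they, and the NCC, are \textit{necessary} for the duality.

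\subsection{The Results in Brief}
\label{subsec:brief}

We set~$\hbar$ and the AdS radius to one, and write~$d$ for the bulk dimension and~$n = d-2$. The metric is
\be
g_{ab} = \bar g_{ab} + \lambda\, \delta g_{ab} + \Ocal(\lambda^2), \qquad \lambda \geq 0,
\ee
with~$\bar g_{ab}$ pure AdS. As in~\cite{EngFis19}, we work in perturbation theory: HRT surfaces are taken to depend smoothly on~$\lambda$ and on the boundary region. By \textit{first-order} EWN, CWI and SSA we mean the~$\Ocal(\lambda)$ parts of these conditions for regions cut from light cones. They are written out in~\eqref{eq:EWN},~\eqref{eq:CWI} and~\eqref{eq:SSA}. Each is necessary for the corresponding exact property to hold at all small~$\lambda$.

For~$d \geq 4$, the classical result is
\be
\label{eq:mainclassical}
\mbox{first-order EWN} \iff \delta R_{kk} \geq 0 \mbox{ everywhere} \iff \mbox{first-order SSA}.
\ee
If the bulk contains a free quantum scalar~$\phi$, define its connected null energy by
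\be
\label{eq:Tc}
\Tc \equiv \langle T_{kk} \rangle - \left(k^a \nabla_a \langle \phi \rangle\right)^2.
\ee
Then to first order in~$G_N$, with~$V$ an affine parameter,
\begin{subequations}
\label{eqs:mainquantum}
\begin{align}
\mbox{EWN} &\iff \delta R_{kk} \geq 8\pi G_N \Tc \iff \mbox{QFC}, \\
\mbox{CWI} &\iff \int_V^\infty \left(\delta R_{kk} - 8\pi G_N \Tc\right) dV' \geq 0 \iff \mbox{GSL}.
\end{align}
\end{subequations}
The middle statements hold at each point of each null geodesic. The QFC and GSL are the unsmeared statements on arbitrary cuts of Poincar\'e horizons, extremal or not. No relation between the metric and the matter is assumed.

\subsubsection*{An Explicit Example}

The mechanism can be seen in~$d = 4$. There the generators of a Poincar\'e horizon are labeled by a hyperbolic plane with polar coordinates~$(r,\vartheta)$, and the cuts
\be
V = \Lambda\, (\cosh r + m) \tanh^m(r/2) \cos m\vartheta
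\ee
are exactly extremal for every amplitude~$\Lambda$. For~$m = 0, 1$ they belong to balls. Now take~$m \geq 3$ and~$\Lambda$ large, and ask which part of the cut lies in a fixed bounded neighborhood of~$r = V = 0$. It consists of a disk of area~$\sim \Lambda^{-2/m}$ about the origin, together with thin slivers along the lines~$\cos m\vartheta = 0$. Beyond any fixed radius the slivers have area~$\Ocal(1/\Lambda)$, which is much smaller. An integral of a localized source over this HRT surface is therefore dominated by a single generator. The proofs below use more general cuts, which also select a point on that generator.

\section{Classical Theory of Horizon Cuts}
\label{sec:classical}

\subsection{Extremal Cuts}
\label{subsec:cuts}

We view AdS as the universal cover of the quadric~$X \cdot X = -1$ in~$\RR^{2,d-1}$. For a constant null vector~$Z$, the function~$u = Z \cdot X$ obeys
\be
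\label{eq:hessu}
\nabla_a \nabla_b u = u\, \bar g_{ab}, \qquad \nabla^a u \nabla_a u = u^2.
\ee
A component~$\Pcal$ of the set~$u = 0$ is a Poincar\'e horizon, the past light cone of a boundary point~$p_+$. We choose the sign of~$Z$ so that its generator~$k^a = \nabla^a u$ is future-directed. By~\eqref{eq:hessu},~$k^a$ is covariantly constant along~$\Pcal$. Every null geodesic of AdS is a generator of some such horizon. After a time translation, a rotation and a rescaling of~$Z$, the horizon is
\be
X = (V, \cosh r;\, V,\, \omega \sinh r), \qquad Z = (1,0;1,0), \qquad \omega \in S^{n-1}.
\ee
Thus~$k = \partial_V$, and the generators are labeled by points~$x = (r,\omega)$ of~$n$-dimensional hyperbolic space~$\HH$. We write~$\gamma_{ij}$ and~$D_i$ for the metric and covariant derivative of~$\HH$, and leave its volume element implicit.

A \textit{cut} is a graph~$V = F(x)$. Its induced metric is~$\gamma_{ij}$ for every~$F$, and its embedding obeys
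\be
D^2 X = nX - (JF) Z, \qquad J \equiv -D^2 + n.
\ee
A cut is therefore extremal precisely when~$JF = 0$. For any smooth function~$\zeta$ on~$S^{n-1}$, a solution is
\be
\label{eq:poisson}
f_\zeta(x) = \int \Pi(x,\omega')\, \zeta(\omega')\, d\omega', \qquad \Pi = \left(\cosh r - \omega \cdot \omega' \sinh r\right)^{-n},
\ee
where~$d\omega'$ has total measure one. It obeys~$f_\zeta/\cosh r \to \zeta$ as~$r \to \infty$, and the constant~$\zeta = 1$ gives~$\cosh r$. We reserve the term \textit{extremal cut} for the~$f_\zeta$.

Let~$R_\zeta$ be the boundary region that ends on the edge of~$f_\zeta$ and whose domain of dependence has future tip~$p_+$. Its vacuum HRT surface is the cut~$f_\zeta$~\cite{NeuSar18,CasTes18}. Increasing~$\zeta$ shrinks~$D[R_\zeta]$.

\subsection{Perturbations of the Metric}
\label{subsec:perturb}

Let~$\tau^a$ be the unit vector along the global time translation of AdS, and let~$1/z$ be the norm of that Killing field, so that~$z \to 0$ at the boundary. We measure tensors with the Riemannian metric~$\bar g_{ab} + 2\tau_a \tau_b$. We assume that~$\delta g_{ab}$ is smooth and that, for some~$q > 0$,
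\be
\label{eq:falloff}
|\delta g| + |\nabla \delta g| + |\nabla \nabla \delta g| \leq C z^q
\ee
on each bounded interval of global time. Appendix~\ref{app:estimates} derives two consequences. First, the quantity~$\delta R_{kk} \equiv (\delta R_{ab} + (d-1)\delta g_{ab}) k^a k^b$, which is the first-order null curvature, obeys
\be
\label{eq:Rbound}
|\delta R_{kk}(x,V)| \leq \frac{C \cosh^2 r}{(V^2 + \cosh^2 r)^{1+q/2}}.
\ee
In particular it is~$\Ocal(\cosh^{-q} r)$ uniformly in~$V$, and its absolute integral along a generator is~$\Ocal(\cosh^{1-q} r)$. Second, let~$G(x,x') > 0$ be the decaying Green's function of~$J$. For any source~$s = \Ocal(\cosh^{1-q} r)$, the integral~$\int_\HH G s$ converges absolutely and is the only solution of~$J\beta = s$ with~$\beta = o(\cosh r)$.

\subsubsection*{The Causal Horizon}

Define on~$\Pcal$
\be
\label{eq:c}
c(x,V) = \frac{1}{2} \int_V^\infty \delta g_{kk}\, dV',
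\ee
extend it smoothly off~$\Pcal$, and let~$\tilde u = u - \lambda c$. Since~$2\partial_V c = -\delta g_{kk}$, equation~\eqref{eq:hessu} gives
\be
\label{eq:eikonal}
g^{ab} \partial_a \tilde u\, \partial_b \tilde u = \Ocal(\lambda^2) \quad \mbox{wherever } \tilde u = \Ocal(\lambda).
\ee
To first order,~$\tilde u = 0$ is the perturbed past light cone of~$p_+$, in agreement with the displacement of its generators found in~\cite{EngFis16,EngFis19}. Its past is the side~$\tilde u > 0$.

The Hessian of~$\tilde u$ in the perturbed metric is
\be
\label{eq:hessian}
\tilde u\, \bar g_{ab} + \lambda\, \theta_{ab} + \Ocal(\lambda^2), \qquad \theta_{ab} \equiv c\, \bar g_{ab} - k_e\, \delta\Gamma^e{}_{ab} - \nabla_a \nabla_b c.
\ee
The pullback of~$\lambda\theta_{ab}$ is thus the null second fundamental form of the perturbed horizon. For~$e^a$ tangent to~$\Pcal$ we have~$\theta_{ab} k^a e^b = -e^b \partial_b(\frac{1}{2}\delta g_{kk} + \partial_V c) = 0$. The trace of~$\theta_{ab}$ over a cut therefore depends only on the point~$(x,V)$ and not on the slope of the cut. This trace is the first-order expansion~$\theta(x,V)$.

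The background has no shear or expansion, so the Raychaudhuri equation reads~$\partial_V \theta = -\delta R_{kk}$. We check in Appendix~\ref{app:estimates} that~$\theta \to 0$ as~$V \to \infty$. Hence
\be
\label{eq:theta}
\theta(x,V) = \int_V^\infty \delta R_{kk}(x,V')\, dV'.
\ee

\subsubsection*{The HRT Surface}

On the perturbed HRT surface of~$R_\zeta$, write~$\tilde u = \lambda \beta_\zeta(x) + \Ocal(\lambda^2)$. Then~$\beta_\zeta$ measures how far the surface lies to the past of the causal horizon. On an extremal surface, the intrinsic Laplacian of any function equals the tangential trace of its Hessian. Applying this to~\eqref{eq:hessian} gives
\be
\label{eq:deviation}
J \beta_\zeta = -\theta(x, f_\zeta(x)).
\ee
This is the~$k$-component of the sourced deviation equation of~\cite{EngFis19}, with the motion of the horizon subtracted. The edge of the surface is held fixed, so~$\beta_\zeta = o(\cosh r)$ and
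\be
\label{eq:beta}
\beta_\zeta(x_*) = -\int_\HH G(x_*,x)\, \theta(x, f_\zeta(x)).
\ee
The boundary region enters only through the second argument of~$\theta$. We next determine how freely that argument can be chosen.

\subsection{Density of Extremal Cuts}
\label{subsec:density}

\begin{prop}
\label{prop:density}
\textbf{Density of extremal cuts.} Let~$d \geq 4$. For every measurable~$F: \HH \to \RR$ there is a sequence of extremal cuts converging to~$F$ almost everywhere.
\end{prop}

\begin{proof}
Let~$\Kcal$ be a union of finitely many disjoint closed balls in~$\HH$, and suppose~$Jh = 0$ on a neighborhood of~$\Kcal$. We first show that~$h$ is a uniform limit on~$\Kcal$ of extremal cuts. By the Hahn--Banach theorem, it suffices to show that a finite signed measure~$\mu$ on~$\Kcal$ which annihilates every~$f_\zeta$ also annihilates~$h$.

Let~$W(x) = \int G(x,x')\, d\mu(x')$, so that~$JW = \mu$ and~$W \to 0$ at infinity. Choose~$r_0$ so that~$\Kcal$ lies in~$r < r_0$. For a spherical harmonic~$Y$, rotational symmetry gives~$f_Y = \varrho(r) Y(\omega)$ with~$\varrho/\cosh r \to 1$. For~$r > r_0$, the component~$W_Y(r) = \int W Y\, d\omega$ obeys the same radial equation as~$\varrho$. Green's identity gives
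\be
0 = \int f_Y\, d\mu = |S^{n-1}| \sinh^{n-1}\! r \left(\varrho' W_Y - \varrho W_Y'\right).
\ee
So~$W_Y$ is a multiple of~$\varrho$. One decays and the other grows, and hence~$W_Y = 0$. This holds for all~$Y$, so~$W = 0$ for~$r > r_0$.

Off~$\Kcal$, the function~$W$ solves an elliptic equation with analytic coefficients and is analytic. Because~$n \geq 2$, the complement of~$\Kcal$ is connected. It follows that~$W$ vanishes on all of it. Take a cutoff~$\chi$ that equals one near~$\Kcal$ and has compact support where~$h$ is defined. Then~$J(\chi h)$ vanishes near~$\Kcal$, so
\be
\int h\, d\mu = \int_\HH W\, J(\chi h) = 0,
\ee
as required.

Now fix an integer~$j$. By Lusin's theorem, on the ball~$r \leq j$ the function~$F$ agrees with a continuous function~$F_j$ outside a set of volume~$2^{-j}$. By Vitali's covering theorem, all but a volume~$2^{-j}$ of this ball can be filled with finitely many disjoint closed balls, as small as we like. On the small ball with center~$x_i$, let
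\be
h(x) = F_j(x_i) \cosh \mathrm{dist}(x,x_i).
\ee
This solves~$Jh = 0$, and it is within~$1/j$ of~$F_j$ if the balls are small enough. By the first part, some extremal cut~$f_j$ is within~$1/j$ of~$h$ on their union. Thus~$|f_j - F| \leq 2/j$ on~$r \leq j$ outside a set of volume~$2^{1-j}$. These volumes are summable, so~$f_j \to F$ almost everywhere.
\end{proof}

There is no conflict with the maximum principle, since~$f_j$ may be enormous in the gaps between the balls. These excursions do not affect an integrand that is bounded along each generator.

\begin{cor}
\label{cor:unsmear}
\textbf{Removal of smearing.} Let~$d \geq 4$ and~$w > 0$. Let~$A(x,V)$ be continuous, with~$\int_\HH w \sup_V |A| < \infty$. Then
\be
\label{eq:inf}
\inf_\zeta \int_\HH w(x) A(x, f_\zeta(x)) = \int_\HH w(x) \inf_V A(x,V).
\ee
If also~$A \to 0$ as~$V \to \infty$ on each generator, then the left-hand side is nonnegative if and only if~$A \geq 0$ everywhere.
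\end{cor}

\begin{proof}
The inequality~$\geq$ in~\eqref{eq:inf} is clear. For the other, let~$F_m(x)$ be the first minimizer of~$A(x,\cdot)$ among the first~$m$ rational numbers. By Proposition~\ref{prop:density} and dominated convergence, the left-hand side is at most~$\int_\HH w A(x,F_m(x))$. This tends to the right-hand side as~$m \to \infty$.

If~$A \to 0$ at late times, then~$\inf_V A \leq 0$ on every generator. If~$A$ is negative at one point, then~$\inf_V A < 0$ on an open set of generators, and~\eqref{eq:inf} is negative.
\end{proof}

\section{Quantum Theory of Horizon Cuts}
\label{sec:quantum}

We now include a free, minimally coupled scalar field~$\phi$. Several such fields only add a label. We take~$\delta g_{ab} = \Ocal(G_N)$, set~$\lambda = 1$, and work to first order in~$G_N$. The derivative of~$S_\mathrm{out}$ at one point depends on the whole cut, so Corollary~\ref{cor:unsmear} does not apply to it. This section provides a substitute.

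\subsection{The Quantum Expansion}
\label{subsec:expansion}

We use the standard quantization of a free field on a Killing horizon~\cite{Wal11}; see~\cite{MorTan21} for an algebraic treatment on null planes. On~$\Pcal$,
\be
\phi = \int_0^\infty \frac{dp}{\sqrt{4\pi p}} \left(a(x,p) e^{-ipV} + \mathrm{h.c.}\right), \qquad [a(x,p), a^\dagger(x',p')] = \delta(x,x')\delta(p-p'),
\ee
and the AdS vacuum is the Fock vacuum. The algebra~$\Acal_F$ outside the cut~$F$ is generated by~$\partial_V \phi$ in~$V > F(x)$. For any real measurable~$v$, the operator
\be
P_v = \int_\HH v(x) \int_0^\infty dp\, p\, a^\dagger a = \int_\HH v(x) \int_{-\infty}^\infty dV\, T_{kk}
\ee
translates the generators independently:~$e^{iP_v} \Acal_F e^{-iP_v} = \Acal_{F+v}$.

A coherent displacement acts separately on the two sides of a cut and leaves~$S_\mathrm{out}$ unchanged. We may therefore compute~$S_\mathrm{out}$ in the state~$\rho_0$ obtained by displacing~$\langle \phi \rangle$ to zero. The null energy of~$\rho_0$ is the quantity~$\Tc$ of~\eqref{eq:Tc}.

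Call a cut \textit{admissible} if~$F$ is smooth and~$F = \Ocal(\cosh r)$. Extremal cuts are admissible. We allow any pure or mixed state that is \textit{regular} in the following sense:
\begin{itemize}
\item $\rho_0$ has finite mean particle number;
\item $\Tc$ is continuous and obeys a bound of the form~\eqref{eq:Rbound};
\item on admissible cuts, the relative entropy~$S_\mathrm{rel}[F]$ of~$\rho_0$ with respect to the vacuum is finite and has a functional derivative.
\end{itemize}
The functional derivative is needed simply to state the quantum extremality condition.

The vacuum entropy does not depend on the cut, and the vacuum modular Hamiltonian is~$2\pi \int_\HH \int_F^\infty (V-F) T_{kk}\, dV$~\cite{Wal11}. Hence
\be
\label{eq:dSout}
\frac{\delta S_\mathrm{out}}{\delta F(x)} = -2\pi \int_{F(x)}^\infty \Tc\, dV - \frac{\delta S_\mathrm{rel}}{\delta F(x)}.
\ee
The last term is given by a formula conjectured in~\cite{Wal17} and proved in~\cite{CeyFau18}. We quote the version in Theorem~1 of~\cite{Fau26}.

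\begin{thm}
\label{thm:ant}
\textbf{Variational formula for relative entropy.} Let~$\Acal$ be a von Neumann algebra with a cyclic and separating vector~$|0\rangle$. Let~$P \geq 0$ annihilate~$|0\rangle$, and suppose~$\Acal_t \equiv e^{itP} \Acal e^{-itP} \subset \Acal$ for~$t \geq 0$. If the relative entropy~$S(t)$ of a normal state~$\rho$ with respect to~$|0\rangle$ on~$\Acal_t$ is finite for all~$t$, then~$S$ is continuously differentiable and
\be
-S'(t) = 2\pi \inf \left\{ \mathrm{tr}(\rho' P) \,:\, \rho' = \rho \mbox{ on } \Acal_t \right\}.
\ee
\end{thm}

In~\cite{Fau26} the infimum runs over vector states. It is also shown there to be convex and lower semicontinuous in~$\rho$, so admitting mixed~$\rho'$ does not lower it.

For bounded~$v \geq 0$, define
\be
\Ecal_v[F] \equiv \inf \left\{ \mathrm{tr}(\rho' P_v) \,:\, \rho' = \rho_0 \mbox{ on } \Acal_F \right\}.
\ee
Two properties are immediate from the definition:
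\be
\label{eq:Eprops}
0 \leq \Ecal_v[F] \leq \mathrm{tr}(\rho_0 P_v), \qquad \Ecal_v[F'] \leq \Ecal_v[F] \mbox{ if } F' \geq F.
\ee
The quantum expansion is~$\Theta[F] = \theta + 4G_N\, \delta S_\mathrm{out}/\delta F$. Combining~\eqref{eq:theta},~\eqref{eq:dSout} and Theorem~\ref{thm:ant}, we find
\be
\label{eq:Theta}
\int_\HH v\, \Theta[F] = \int_\HH v(x)\, e(x,F(x)) + 8\pi G_N\, \Ecal_v[F],
\ee
where
\be
\label{eq:e}
e(x,V) \equiv \int_V^\infty \left(\delta R_{kk} - 8\pi G_N \Tc\right) dV'.
\ee
The function~$e$ is continuous, is~$\Ocal(\cosh^{1-q} r)$ uniformly in~$V$, and tends to zero as~$V \to \infty$. By~\eqref{eq:Eprops},~$\Theta[F]$ is also~$\Ocal(\cosh^{1-q} r)$.

A quantum extremal surface has expansion~$-4G_N\, \delta S_\mathrm{out}/\delta F$ along~$k^a$ instead of zero. At first order this replaces~$\theta$ by~$\Theta[f_\zeta]$ in~\eqref{eq:deviation}, as in the quantum deviation equation of~\cite{EngFis19}. Thus
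\be
\label{eq:betaquantum}
\beta_\zeta(x_*) = -\int_\HH G(x_*,x)\, \Theta[f_\zeta](x).
\ee
We will need only one average of this equation. Fix a smooth, compactly supported~$\nu \geq 0$ that is not identically zero, and let~$w = \int_\HH G \nu$. Then~$w$ is smooth, positive and bounded, and~$\int_\HH w \cosh^{1-q} r$ is finite. In particular~$\mathrm{tr}(\rho_0 P_w) < \infty$, and
\be
\label{eq:betasmeared}
-\int_\HH \nu\, \beta_\zeta = \int_\HH w(x)\, e(x,f_\zeta(x)) + 8\pi G_N\, \Ecal_w[f_\zeta].
\ee

\subsection{Isolating a Pencil}
\label{subsec:pencil}

The term~$\Ecal_w$ in~\eqref{eq:betasmeared} could mask a local failure of focusing. We now show that it cannot. We send every generator to late times except those in a small ball~$B$. The first term in~\eqref{eq:betasmeared} is then of order the volume~$|B|$, while the second turns out to be smaller. The pencil expansion of~\cite{BouFis15b} suggests this, since the leading deviation of a thin pencil from its vacuum is set by~$\langle \phi \rangle$. We give a direct proof, which also handles the large excursions of the approximating cuts.

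\begin{prop}
\label{prop:pencil}
\textbf{Isolation of a pencil.} Let~$d \geq 4$ and let the state be regular. For almost every~$x_0 \in \HH$, every~$V_0$ and every~$\epsilon > 0$, the following holds for all sufficiently small balls~$B$ centered at~$x_0$. There are extremal cuts~$f_j$ such that, almost everywhere,~$f_j \to V_0$ on~$B$ and~$f_j \to +\infty$ off~$B$, and
\be
\label{eq:pencil}
\Ecal_w[f_j] \leq \epsilon |B|.
\ee
\end{prop}

\begin{proof}
Purify~$\rho_0$ to a vector~$\psi$ in the product~$\Hcal$ of Fock space with an auxiliary space, on which~$P_w$ acts trivially. We will construct a unitary that lowers the energy of~$\psi$ without changing the state outside the cut.

With~$N$ the number operator, let~$\|\psi\|_w^2 = \langle \psi | 1 + N + P_w | \psi \rangle$. For a one-particle wavefunction~$\xi(x,p)$, let
\be
\|\xi\|_w^2 = \int (1 + wp) |\xi|^2, \qquad a^\dagger(\xi) = \int \xi a^\dagger, \qquad \Phi(\xi) = a(\xi) + a^\dagger(\xi).
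\ee
Then~$\|\Phi(\xi)\psi\| \leq 2 \|\xi\|\, \|\psi\|_w$. For a real function~$g$ we have~$\int g\, \partial_V \phi = \Phi(\hat g)$, where
\be
\hat g = i \sqrt{\frac{p}{4\pi}} \int g\, e^{ipV} dV.
\ee
Call~$\hat g$ \textit{local} if~$g$ is smooth and compactly supported on~$\Pcal$. Local wavefunctions are dense in~$\|\cdot\|_w$. This remains true if their supports are required to avoid one given generator.

\paragraph{Step 1: lowering the energy in~$B$.} Regard~$A(x) = \sqrt{p}\, a(x,p)\psi$ as an element of~$L^2(\RR_+) \otimes \Hcal$. Since~$\int_\HH w \|A\|^2 = \langle P_w \rangle$ is finite, almost every~$x_0$ is a Lebesgue point:
\be
\label{eq:lebesgue}
\frac{1}{|B|} \int_B \|A(x) - A(x_0)\|^2 \to 0 \quad \mbox{as } B \mbox{ shrinks to } x_0.
\ee
Because~$\langle \psi | a(x,p) | \psi \rangle = 0$, we also have~$A(x_0) \in L^2(\RR_+) \otimes \psi^\perp$.

Consider the functions~$\sqrt{p}\, \hat g(p)$, with~$g(V)$ real, smooth and compactly supported in~$V < V_0$. Their complex span is dense in~$L^2(\RR_+)$, by the Reeh--Schlieder argument. Indeed, if~$y$ is orthogonal to all of them, the distribution~$\int_0^\infty p\, \bar y\, e^{ipV} dp$ vanishes for~$V < V_0$. It is the boundary value of a function holomorphic in the upper half-plane, so it vanishes identically and~$y = 0$.

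Next, every~$\chi \perp \psi$ equals~$Y\psi$ for the bounded self-adjoint operator~$Y = |\chi\rangle\langle\psi| + |\psi\rangle\langle\chi|$. We can therefore find finitely many such~$g_l$ and~$Y_l$ with
\be
\label{eq:cancel}
w(x_0) \Big\| A(x_0) + i \sum_{l=1}^m \sqrt{p}\, \hat g_l\, Y_l \psi \Big\|^2 < \frac{\epsilon}{2}.
\ee
The operators~$e^{i\Phi(\xi)}$, with~$\xi$ local and supported away from the generator~$x_0$, act irreducibly on Fock space. By the von Neumann and Kaplansky density theorems, we may preserve~\eqref{eq:cancel} while taking each~$Y_l$ to be a self-adjoint finite sum of such operators times bounded auxiliary operators.

Take~$B$ small enough to miss the supports of all the~$Y_l$. Then~$\Phi_l \equiv \Phi(1_B\, \hat g_l)$ commutes with each of them, and we can define the unitary
\be
U_1 = e^{i\Phi_1 Y_1} \cdots e^{i\Phi_m Y_m}.
\ee
For~$x \in B$, the canonical commutation relations give
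\be
\label{eq:U1}
U_1^\dagger\, a(x,p)\, U_1 = a(x,p) + i \sum_l \hat g_l(p)\, \widetilde Y_l,
\ee
where~$\widetilde Y_l$ is~$Y_l$ conjugated by the factors to the right of the~$l$th. As~$B$ shrinks,~$\|1_B\, \hat g_l\| \to 0$. Each factor then tends strongly to the identity, and~$\widetilde Y_l \psi \to Y_l \psi$. By~\eqref{eq:lebesgue} and~\eqref{eq:cancel}, for all small enough~$B$ the vector~$\psi_1 = U_1 \psi$ obeys
\be
\label{eq:inB}
\int_B w \int_0^\infty dp\, p\, \|a(x,p) \psi_1\|^2 < \frac{\epsilon}{2} |B|.
\ee
We fix such a~$B$.

The operator~$U_1$ is bounded in the norm~$\|\cdot\|_w$. For~$x \in B$ this follows from~\eqref{eq:U1}. For~$x \notin B$, the commutator~$[a(x,p), Y_l]$ is a finite sum of local wavefunctions times bounded operators that commute with~$\Phi_l$. By Duhamel's formula,~$[a(x,p), e^{i\Phi_l Y_l}]$ is a sum of the same form multiplied by~$\Phi_l$, which is controlled by~$\|\cdot\|_w$.

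\paragraph{Step 2: lowering the energy off~$B$.} Choose finitely many disjoint bounded cells in~$(\HH \setminus B) \times (0,\infty)$, on each of which~$wp$ varies by at most a factor of two. Let~$e_i$ be their normalized indicator functions, and let~$Q$ project onto the span of the~$e_i$. These projectors are uniformly bounded in the~$L^2$ norm with weight~$wp$. They tend strongly to the identity as the cells are refined and made to exhaust the space. We can therefore choose the cells so that
\be
\label{eq:offB}
\int_{\HH \setminus B} w \int_0^\infty dp\, p\, \|(1-Q) a\, \psi_1\|^2 < \frac{\epsilon}{2} |B|.
\ee
Add to the auxiliary space one oscillator~$b_i$ per cell, in its ground state. The swap
\be
\label{eq:swap}
\exp\Big[\frac{\pi}{2} \sum_i \left(a^\dagger(e_i)\, b_i - a(e_i)\, b_i^\dagger\right)\Big]
\ee
sends~$a$ to~$(1-Q)a + \sum_i e_i b_i$. It thus reduces the energy off~$B$ to the left-hand side of~\eqref{eq:offB}.

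To localize the swap, write~$a(e_i) = \frac{1}{2}(\Phi(e_i) + i\Phi(ie_i))$. Replace~$e_i$ and~$ie_i$ by local wavefunctions that are supported off~$B$ and close to them in~$\|\cdot\|_w$. Call the resulting unitary~$U_2$. Its generator is quadratic in finitely many fields and oscillators, whose Heisenberg equations form a finite linear system. Hence~$U_2^\dagger a U_2 - a$ is a finite sum of these wavefunctions times linear combinations of those fields and oscillators, with coefficients continuous in the wavefunctions. The energy after applying~$U_2$ is therefore continuous, in~$\|\cdot\|_w$, both in the wavefunctions and in~$\psi_1$.

For close enough approximations, the energy off~$B$ stays below~$\epsilon|B|/2$. The energy in~$B$ is unchanged. With~$U = U_2 U_1$, equation~\eqref{eq:inB} then gives
\be
\label{eq:cooled}
\langle U\psi | P_w | U\psi \rangle < \epsilon |B|.
\ee
For this fixed~$U$, the left-hand side is a~$\|\cdot\|_w$-continuous function of~$\psi$.

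\paragraph{Step 3: passing to extremal cuts.} Let~$F_M$ equal~$V_0$ on~$B$ and~$M$ elsewhere. For all large~$M$, the unitary~$U$ is built from auxiliary operators and from fields in~$V < F_M(x)$. It therefore commutes with~$\Acal_{F_M}$.

By Proposition~\ref{prop:density}, there are extremal cuts~$f_{M,j} \to F_M$ almost everywhere. Let~$S_j = \exp(iP_{f_{M,j} - F_M})$. This operator multiplies each many-particle wavefunction by a phase that tends to one almost everywhere. It commutes with~$N$ and~$P_w$, so dominated convergence gives~$\|S_j^\dagger \psi - \psi\|_w \to 0$. Moreover,~$S_j U S_j^\dagger$ commutes with~$\Acal_{f_{M,j}}$, so~$S_j U S_j^\dagger \psi$ is a valid trial state. Therefore
\be
\Ecal_w[f_{M,j}] \leq \langle U S_j^\dagger \psi | P_w | U S_j^\dagger \psi \rangle \longrightarrow \langle U\psi | P_w | U\psi \rangle < \epsilon |B|.
\ee
For each large integer~$M$, pick~$j$ so that~\eqref{eq:pencil} holds and~$|f_{M,j} - F_M| \leq 1/M$ on~$r \leq M$ outside a set of volume~$2^{-M}$. The resulting sequence has the stated limits.
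\end{proof}

\section{Causal Wedge Inclusion}
\label{sec:causal}

We begin the applications with the simpler condition. CWI forbids the HRT surface of~$R_\zeta$ from entering the past of~$p_+$, which is the region~$\tilde u > 0$. At first order it therefore requires
\be
\label{eq:CWI}
\beta_\zeta \leq 0 \quad \mbox{for every } \zeta.
\ee
For balls this is the constraint found in~\cite{EngFis19}. We state the result for future horizons; time reversal gives the one for past horizons.

\begin{prop}
\label{prop:CWI}
\textbf{CWI is equivalent to the GSL.} Let~$d \geq 4$, let~$\delta g_{ab}$ obey~\eqref{eq:falloff}, and let the state be regular. On each Poincar\'e horizon, the following are equivalent:
\begin{enumerate}
\item first-order CWI,~\eqref{eq:CWI};
\item $\displaystyle \int_V^\infty \left(\delta R_{kk} - 8\pi G_N \Tc\right) dV' \geq 0$ on every generator and for every~$V$;
\item the GSL:~$\Theta[F] \geq 0$ for every admissible cut~$F$.
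\end{enumerate}
\end{prop}

\begin{proof}
Assume~1, and apply~\eqref{eq:betasmeared} to the cuts of Proposition~\ref{prop:pencil}. Since~$e \to 0$ at late times, dominated convergence gives
\be
0 \leq \int_B w(x)\, e(x,V_0) + 8\pi G_N\, \epsilon |B|.
\ee
Divide by~$|B|$, shrink~$B$, and then let~$\epsilon \to 0$. We find~$e(x_0,V_0) \geq 0$ for almost every~$x_0$, and by continuity for all~$x_0$. This is statement~2.

Statement~2 implies~3 by~\eqref{eq:Theta}, because~$\Ecal_v \geq 0$. Statement~3 implies~1 by~\eqref{eq:betaquantum}, because~$G > 0$.
\end{proof}

Without quantum fields the same conclusion follows from~\eqref{eq:beta} and Corollary~\ref{cor:unsmear} alone. First-order CWI is then equivalent to the local area theorem~$\theta \geq 0$.

Taking~$V \to -\infty$ in statement~2 gives, on each complete null geodesic,
\be
\int_{-\infty}^\infty \delta R_{kk}\, dV \geq 8\pi G_N \int_{-\infty}^\infty \Tc\, dV \geq 0.
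\ee
If the metric is held fixed at pure AdS, this forces~$\mathrm{tr}(\rho_0 P_w) = 0$, so that~$\rho_0$ is the vacuum. CWI thus requires every regular state other than a coherent state to backreact.

\section{Entanglement Wedge Nesting}
\label{sec:EWN}

\subsection{Warmup: EWN at First Order}

Consider the regions~$R_{\zeta + t\zeta_1}$, with~$\zeta_1 \geq 0$ not identically zero, and let~$\alpha = f_{\zeta_1} > 0$. These regions shrink as~$t$ grows. EWN requires the normal part~$\eta_\perp^a$ of the deviation vector~$\eta^a$ along their HRT surfaces to be nowhere timelike.

Let~$\tilde k^a = g^{ab} \partial_b \tilde u$. On the HRT surface we have~$\eta^a - \alpha \tilde k^a = \Ocal(\lambda)$ and~$\tilde k \cdot \eta = \lambda\, \partial_t \beta + \Ocal(\lambda^2)$. By~\eqref{eq:eikonal}, we also have~$\tilde k^2 = \Ocal(\lambda^2)$. Therefore
\be
\eta^2 = (\eta - \alpha \tilde k)^2 + 2\alpha\, \tilde k \cdot \eta - \alpha^2 \tilde k^2 = 2\lambda \alpha\, \partial_t \beta + \Ocal(\lambda^2).
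\ee
The tangential part of~$\eta^a$ is~$\Ocal(\lambda)$, so~$\eta_\perp^2$ has the same expansion. Thus EWN requires~$\partial_t \beta \geq 0$, or
\be
\label{eq:EWN}
\beta_{\zeta'} \geq \beta_\zeta \quad \mbox{whenever } \zeta' \geq \zeta.
\ee
This argument applies equally to classical and quantum extremal surfaces.

\subsection{The NCC from EWN}
\label{subsec:NCC}

In the classical case we can treat SSA at the same time. Let~$\zeta_1, \zeta_2 \geq 0$ have disjoint supports. On the light cone, the union of~$R_{\zeta+\zeta_1}$ and~$R_{\zeta+\zeta_2}$ is~$R_\zeta$, and their intersection is~$R_{\zeta+\zeta_1+\zeta_2}$. SSA requires
\be
\label{eq:SSA}
I \equiv S[R_{\zeta+\zeta_1}] + S[R_{\zeta+\zeta_2}] - S[R_\zeta] - S[R_{\zeta+\zeta_1+\zeta_2}] \geq 0.
\ee
In the vacuum~$I = 0$~\cite{CasTes17,NeuSar18}. If~$q > d-3$, the first-order change in each area is finite. Appendix~\ref{app:area} then shows that, with~$\alpha_i = f_{\zeta_i}$,
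\be
\label{eq:CMI}
I = \frac{\lambda}{4G_N} \int_0^1 dt_1 \int_0^1 dt_2 \int_\HH \alpha_1 \alpha_2\, \delta R_{kk}(x, f_\zeta + t_1 \alpha_1 + t_2 \alpha_2) + \Ocal(\lambda^2).
\ee

\begin{prop}
\label{prop:NCC}
\textbf{EWN is equivalent to the NCC.} Let~$d \geq 4$ and let~$\delta g_{ab}$ obey~\eqref{eq:falloff}. For classical HRT surfaces, first-order EWN holds on every Poincar\'e horizon if and only if
\be
\label{eq:NCC}
\delta R_{kk} \geq 0
\ee
at every point and for every null~$k^a$. If~$q > d-3$, these conditions are also equivalent to first-order SSA.
\end{prop}

\begin{proof}
The bound~\eqref{eq:Rbound} lets us differentiate~\eqref{eq:beta} under the integral:
\be
\label{eq:dbeta}
\partial_t \beta_{\zeta + t\zeta_1}(x_*)\big|_{t=0} = \int_\HH G(x_*,x)\, \alpha(x)\, \delta R_{kk}(x, f_\zeta(x)).
\ee
The weight~$G\alpha$ is positive and independent of~$\zeta$. Also~$\alpha \sup_V |\delta R_{kk}| = \Ocal(\cosh^{1-q} r)$, and~$\delta R_{kk} \to 0$ as~$V \to \infty$. By Corollary~\ref{cor:unsmear},~\eqref{eq:dbeta} is nonnegative for all~$\zeta$ if and only if~$\delta R_{kk} \geq 0$ throughout~$\Pcal$. Every null vector is tangent to a generator of some~$\Pcal$, which proves the first claim.

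By~\eqref{eq:CMI}, the NCC implies first-order SSA. Conversely, fix nonzero~$\zeta_1, \zeta_2$ and scale both to zero in~\eqref{eq:CMI}. First-order SSA gives~$\int_\HH \alpha_1 \alpha_2\, \delta R_{kk}(x,f_\zeta) \geq 0$ for all~$\zeta$. Since the supports are disjoint,~$\alpha_1 \alpha_2 = \Ocal(e^{(1-n)r})$ by Appendix~\ref{app:estimates}. Thus~$\alpha_1 \alpha_2 \cosh^{-q} r$ is integrable, and Corollary~\ref{cor:unsmear} again yields~\eqref{eq:NCC}.
\end{proof}

The proof also determines how badly nesting fails when the NCC does. By~\eqref{eq:inf},
\be
\inf_\zeta\, \partial_t \beta(x_*) = \int_\HH G(x_*,x)\, \alpha(x) \inf_V \delta R_{kk}(x,V).
\ee
Only the most negative value on each generator contributes. No amount of positive curvature elsewhere can compensate for it.

\subsection{The QFC from EWN}
\label{subsec:QFC}

\begin{prop}
\label{prop:QFC}
\textbf{Quantum EWN is equivalent to the QFC.} Let~$d \geq 4$, let~$\delta g_{ab}$ obey~\eqref{eq:falloff}, and let the state be regular. On each Poincar\'e horizon, the following are equivalent:
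\begin{enumerate}
\item first-order EWN,~\eqref{eq:EWN}, for quantum extremal surfaces;
\item at every point,
\be
\label{eq:local}
\delta R_{kk} \geq 8\pi G_N \left(\langle T_{kk} \rangle - (\partial_V \langle \phi \rangle)^2\right);
\ee
\item the QFC:~$\Theta[F'] \leq \Theta[F]$ for all admissible cuts with~$F' \geq F$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume~1, and let~$f_j$ be the cuts of Proposition~\ref{prop:pencil}. Adding a constant~$t > 0$ to the boundary data changes~$f_j$ to~$f_j + t\cosh r$. Compare~\eqref{eq:betasmeared} for the two cuts, and use~$\Ecal_w \geq 0$ for the later one. This gives
\be
\int_\HH w \left[e(x, f_j + t\cosh r) - e(x,f_j)\right] \leq 8\pi G_N\, \Ecal_w[f_j] \leq 8\pi G_N\, \epsilon |B|.
\ee
As~$j \to \infty$, the generators outside~$B$ drop out by dominated convergence:
\be
\int_B w \left[e(x, V_0 + t\cosh r) - e(x,V_0)\right] \leq 8\pi G_N\, \epsilon |B|.
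\ee
Divide by~$|B|$, shrink~$B$, and let~$\epsilon \to 0$. Since~$V_0$ and~$t$ are arbitrary,~$e(x_0,V)$ is nonincreasing in~$V$ for almost every~$x_0$. By continuity this holds for all~$x_0$. Differentiating~\eqref{eq:e} gives statement~2.

If~2 holds, the first term in~\eqref{eq:Theta} is nonincreasing in~$F$ for every~$v \geq 0$. By~\eqref{eq:Eprops}, so is the second. This gives~3. Finally,~$\zeta' \geq \zeta$ implies~$f_{\zeta'} \geq f_\zeta$, so~3 implies~1 by~\eqref{eq:betaquantum}.
\end{proof}

Smearing statement~3 over the HRT surface of a ball returns the quantum constraint of~\cite{EngFis19} for these fields. If the semiclassical Einstein equation holds, then~\eqref{eq:local} reduces to~$(\partial_V \langle \phi \rangle)^2 \geq 0$, and it is saturated in every state with~$\langle \phi \rangle = 0$. In such states Einstein gravity supplies the least null curvature that is compatible with nesting. A deficit in any small neighborhood is detected by some pair of boundary regions.

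These results have two limitations. First, they are perturbative: the boundary regions are chosen first and the perturbation is then taken small. At finite~$\lambda$ the shear of a strongly deformed surface need not be negligible, and we do not claim that EWN implies the exact NCC. For the same reason there is no conflict with the violation of the QFC reported in~\cite{ShaTra26}, which comes from subleading terms in~$S_\mathrm{gen}$ on expanding surfaces. Second, Proposition~\ref{prop:pencil} uses the Fock structure of a free scalar field. We have not extended the quantum statements to interacting matter or to gravitons. Proposition~\ref{prop:NCC} makes no assumption about the matter content.

\subsection{Special Case: Balls and Three Dimensions}
\label{subsec:three}

For~$d = 3$ the space of extremal cuts is two-dimensional, and Proposition~\ref{prop:density} fails. We end by showing that Proposition~\ref{prop:NCC} fails with it. The same example shows that~\eqref{eq:NCC} is strictly stronger than~\eqref{eq:smeared} in every dimension.

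\begin{prop}
\label{prop:balls}
For every~$d \geq 3$ there is a perturbation obeying~\eqref{eq:falloff} with~$q = d-1$, and with~$\delta R_{kk} < 0$ somewhere, such that
\be
\label{eq:weighted}
\int_\Sigma W\, \delta R_{kk} \geq 0
\ee
on the vacuum HRT surface~$\Sigma$ of every ball, for every weight~$W > 0$ with~$|D \ln W| \leq 2$. In~$d = 3$, this perturbation obeys first-order EWN and SSA.
\end{prop}

\begin{proof}
Here~$|\cdot|$ denotes the Euclidean norm in the embedding space. Let~$\delta_1 g$ be the linearized Einstein field of a static, spherical perfect fluid. Choose the fluid so that the sum of its energy density and pressure is nonnegative, compactly supported, and positive near a point~$o$. Then~$\delta_1 R_{kk} \geq 0$ everywhere. On some neighborhood~$|X - o| \leq r_1$ we have~$\delta_1 R_{kk} \geq c_1 |Z|^2$ with~$c_1 > 0$.

Add the conformal perturbation~$\delta_2 g = 2\sigma \bar g$, where~$\sigma = s^{3/2} \chi((X-o)/s)$ on the sheet containing~$o$. The function~$\chi$ is smooth, is supported in the unit ball, and equals~$|X|^2$ near the origin. Generators are straight lines with tangent~$Z$, so~$\delta_2 R_{kk} = -n\, \partial_V^2 \sigma$. This equals~$-2n s^{-1/2} |Z|^2$ at~$o$, so the total curvature there is negative for small~$s$. It is bounded in magnitude by~$C s^{-1/2} |Z|^2$ and vanishes for~$|X - o| > s$.

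The surface~$\Sigma$ is totally geodesic. If it misses~$|X - o| \leq s$, then~\eqref{eq:weighted} is clear. Otherwise pick a point~$X_0$ of~$\Sigma$ in this set, and parametrize~$\Sigma$ by its tangent vectors~$y$ at~$X_0$:
\be
X = X_0 \sqrt{1 + y \cdot y} + y, \qquad 0 \leq y \cdot y \leq |y|^2.
\ee
Inverting gives~$y = (X - X_0) + [(X - X_0) \cdot X_0]\, X_0$. The support of~$\delta_2 R_{kk}$ on~$\Sigma$ thus lies in~$|y| \leq Cs$. On the other hand,~$\delta_1 R_{kk} \geq c_1 |Z|^2$ on a set~$|y| \leq c_2$. The constants are independent of~$\Sigma$ and of small~$s$.

These two sets are dilates of one another. On the larger one,~$W$ and the area element vary by a bounded factor. The ratio of the negative contribution to the positive one in~\eqref{eq:weighted} is therefore~$\Ocal(s^{n-1/2})$, uniformly in~$\Sigma$. This proves~\eqref{eq:weighted} for small~$s$.

In~$d = 3$ every extremal cut is a geodesic. With~$x$ its arclength,~$G = \frac{1}{2} e^{-|x - x_*|}$, and each~$\alpha$ is a nonnegative combination of~$e^{\pm x}$. The weights in~\eqref{eq:dbeta} and~\eqref{eq:CMI} are thus of the allowed form.
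\end{proof}

\appendix

\section{Asymptotic Estimates}
\label{app:estimates}

\subsection{The Horizon}

On~$\Pcal$ we have~$z = (V^2 + \cosh^2 r)^{-1/2}$ and~$|k| = \sqrt{2}\, z \cosh r$. The linearized Ricci tensor is linear in~$\delta g$ and its second derivatives, so~\eqref{eq:falloff} gives~$|\delta R_{kk}| \leq C z^q |k|^2$. This is~\eqref{eq:Rbound}.

To find the late-time limit of~$\theta$, use the coordinate vectors~$\partial_i$ at fixed~$V$. The embedding gives~$\nabla_i \partial_j = D_i \partial_j - \gamma_{ij} V k$, and so
\be
\label{eq:thetaexplicit}
\theta = nc - D^2 c - nV \partial_V c - \gamma^{ij} k_e\, \delta\Gamma^e{}_{ij}.
\ee
As~$V \to \infty$ at fixed~$x$, the norms~$|\partial_i|$ stay bounded, while~$|k|$ and~$z$ are~$\Ocal(1/V)$. Hence~$\delta g_{kk}$, its first~$x$-derivatives, and
\be
D^2 \delta g_{kk} = k^a k^b \left(\gamma^{ij} \nabla_i \nabla_j - nV k^e \nabla_e\right) \delta g_{ab}
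\ee
are all~$\Ocal(V^{-2-q})$, locally uniformly in~$x$. By~\eqref{eq:c}, the first three terms in~\eqref{eq:thetaexplicit} are~$\Ocal(V^{-1-q})$. By~\eqref{eq:falloff}, so is the last. Thus~$\theta \to 0$.

\subsection{The Green's Function}

For~$0 < \kappa < 1$, a direct computation gives
\be
J \cosh^\kappa r \geq n(1-\kappa) \cosh^\kappa r.
\ee
The maximum principle on an exhausting family of balls then yields
\be
\int_\HH G(x,x') \cosh^\kappa r' \leq \frac{\cosh^\kappa r}{n(1-\kappa)}.
\ee
Choosing~$\kappa \geq 1-q$ shows that~$\int_\HH G s$ converges and is~$o(\cosh r)$ whenever~$s = \Ocal(\cosh^{1-q} r)$. For uniqueness, suppose~$J\beta = 0$ and~$\beta = o(\cosh r)$. Comparison with the solutions~$\pm\epsilon \cosh r$, for all~$\epsilon > 0$, gives~$\beta = 0$.

\subsection{Extremal Cuts}

The kernel in~\eqref{eq:poisson} obeys~$J\Pi = 0$ and~$|D\Pi| = n\Pi$. Hence~$|Df_\zeta| \leq n f_\zeta$ when~$\zeta \geq 0$. The average of~$\Pi$ over~$\omega'$ is the regular radial solution~$\cosh r$, so~$\Pi/\cosh r$ is a probability density in~$\omega'$. For~$r \geq 1$ it satisfies
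\be
\frac{\Pi}{\cosh r} \leq \frac{C e^{-(n+1)r}}{\left(e^{-2r} + |\omega - \omega'|^2\right)^n}, \qquad \int \frac{\Pi}{\cosh r}\, |\omega - \omega'|\, d\omega' \leq C e^{-r}.
\ee
The first bound shows that~$f_\zeta = \Ocal(e^{-nr})$ in directions a fixed distance from the support of~$\zeta$. Since~$f_\zeta = \Ocal(e^r)$ in all directions, disjoint supports give~$\alpha_1 \alpha_2 = \Ocal(e^{(1-n)r})$.

The second bound shows that~$f_\zeta/\cosh r \to \zeta$. The gradient of the density integrates to zero and is at most~$n+1$ times the density. Subtracting~$\zeta(\omega)$ under the integral therefore gives
\be
\left|D\left(f_\zeta/\cosh r\right)\right| \leq C e^{-r}.
\ee
The tangents~$E_i = \partial_i + (D_i f_\zeta) k$ to the cut obey~$\tau \cdot E_i = -z \cosh^2 r\, D_i(f_\zeta/\cosh r)$. An orthonormal frame on an extremal cut thus has bounded norm in the metric used in~\eqref{eq:falloff}.

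\section{Variation of the Area}
\label{app:area}

Here we derive~\eqref{eq:CMI}. By extremality, the first-order change in the area of the cut~$f$ is~$\lambda \int_\HH L$, where
\be
L = \frac{1}{2} \gamma^{ij}\, \delta g(E_i,E_j).
\ee
By Appendix~\ref{app:estimates},~$L = \Ocal(e^{-qr})$, so the integral converges for~$q > n-1 = d-3$.

Vary~$f$ by~$t_1 \alpha_1$, under which~$\partial_{t_1} E_i = (D_i \alpha_1) k$. Using the extremality of the cut and the constancy of~$k^a$, we find
\be
\partial_{t_1} L = D^i \left[\alpha_1\, \delta g(k,E_i)\right] - \alpha_1 \gamma^{ij} k_e\, \delta\Gamma^e(E_i,E_j).
\ee
Let~$c_f(x) = c(x,f(x))$. The trace of~$\theta_{ab}$ over the cut is~$\theta = Jc_f - \gamma^{ij} k_e\, \delta\Gamma^e(E_i,E_j)$. Since~$J\alpha_1 = 0$, it follows that
\be
\partial_{t_1} L = \alpha_1 \theta + D^i \left[\alpha_1\, \delta g(k,E_i) + \alpha_1 D_i c_f - c_f D_i \alpha_1\right].
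\ee
Now vary~$f$ by~$t_2 \alpha_2$, using~$\partial_V \theta = -\delta R_{kk}$ and~$\partial_V c = -\frac{1}{2}\delta g_{kk}$. The result is
\be
\partial_{t_1} \partial_{t_2} L = -\alpha_1 \alpha_2\, \delta R_{kk} + D^i j_i,
\ee
with
\be
j_i = \frac{1}{2} \delta g_{kk}\, D_i(\alpha_1 \alpha_2) + \alpha_1 \alpha_2 \left[(\nabla_k \delta g)(k,E_i) - \frac{1}{2} (\nabla_{E_i} \delta g)(k,k)\right].
\ee
By Appendix~\ref{app:estimates},~$|j| \leq C \alpha_1 \alpha_2\, e^{-qr} = \Ocal(e^{(1-n-q)r})$, uniformly for~$0 \leq t_1, t_2 \leq 1$. The flux of~$j_i$ through a sphere of radius~$r$ is therefore~$\Ocal(e^{-qr})$ and vanishes as~$r \to \infty$. Integrating over~$\HH$ and over the unit square in~$(t_1,t_2)$ gives~\eqref{eq:CMI}.

\end{document}
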